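\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\newcommand{\R}{\mathbb R}

\begin{document}

\title{A calculus proof of the rank-one theorem for BV functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Alberti's rank-one theorem from the symmetry of second derivatives and the chain rule along the heat flow. The argument needs neither geometric measure theory nor singular integrals.
\end{abstract}

\maketitle

The purpose of this note is to prove the following theorem of G.~Alberti \cite{Alb} using only calculus and basic measure theory.

\begin{theorem}
Let $u\in BV(\Omega,\R^m)$, where $\Omega\subset\R^n$ is open, and write the singular part of its derivative as $D_su=N\,|D_su|$. Then the matrix $N(x)$ has rank one at $|D_su|$-almost every $x\in\Omega$.
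\end{theorem}

Here $BV(\Omega,\R^m)$ is the space of integrable maps whose distributional derivative $Du$ is a finite $\R^{m\times n}$-valued measure, and $Du=D_au+D_su$ is the splitting into absolutely continuous and singular parts with respect to the Lebesgue measure $\mathcal L^n$. Matrices carry the Euclidean product $A\cdot M=\sum_{i,j}A_{ij}M_{ij}$, and $|\mu|$ is the total variation of a measure $\mu$. In particular, the Radon--Nikodym density $N$ has norm one $|D_su|$-almost everywhere. A general reference is \cite{AFP}.

Alberti's result settled a conjecture of L.~Ambrosio and E.~De Giorgi \cite{ADG}; his method is explained in \cite{DL}. Several other proofs are now available. The one by A.~Massaccesi and D.~Vittone \cite{MV} is very short, but it builds on the rectifiability of reduced boundaries, the description of $Du$ through the perimeter of subgraphs, and the area formula. G.~De Philippis and F.~Rindler \cite{DPR} treat general PDE constraints by means of tangent measures and Fourier multipliers. G.~De Philippis and A.~Pigati \cite{DPP} use a planar inequality of Kakeya type. A.~Arroyo-Rabasa and A.~Aussedat \cite{AA} combine a blow-up with a quasiconvex function, whose construction rests on a weak-$L^1$ Korn inequality.

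The proof below uses none of these tools, and no covering or differentiation theorem either. It consists in evaluating one explicit function along the heat flow of $Du$. To state the properties of this function, let $\mathcal T$ be the linear space of $n$-tuples $T=(T_1,\dots,T_n)$ of $m\times n$ matrices such that $T_ke_j=T_je_k$ for all $j,k$. Thus $(\partial_1\nabla v,\dots,\partial_n\nabla v)$ takes values in $\mathcal T$ for every smooth $v:\R^n\to\R^m$.

\begin{lemma}
Let $A\in\R^{m\times n}$ have rank at least two, and let $Q$ be the orthogonal projection of $\R^{m\times n}$ onto $A^\perp$. There are a constant $C>0$ and a smooth function $\Phi:\R^{m\times n}\to\R$, with $\Phi(0)=0$ and $\nabla\Phi(0)=A$, such that for all $M\in\R^{m\times n}$ and $T\in\mathcal T$
\begin{gather}
\Phi(M)\le C\big(|QM|+\min\{|M|,1\}\big),\label{growth}\\
\sum_{k=1}^n\nabla^2\Phi(M)[T_k,T_k]\ge0.\label{hessian}
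\end{gather}
\end{lemma}

The closest earlier argument is that of \cite{AA}, which also works with compactly supported perturbations of the distance from a subspace, following S.~M\"uller \cite{Mul} and K.~Zhang \cite{Zha}. The heat flow has been applied to concentrations under first-order constraints by L.~Gennaioli and F.~Rindler \cite{GR}, and the sum in \eqref{hessian} appears in the heat flow criterion for quasiconvexity of G.~Bruno and F.~Pasqualotto \cite[Lemma 3]{BP}. Our choice of $\Phi$ was suggested by D.~Burkholder's method for differentially subordinate martingales \cite{Bur}; for a martingale analogue of the Theorem see \cite{ASW}. The contribution of this note is the observation that, once the distance is smoothed, \eqref{hessian} holds pointwise by linear algebra and yields the Theorem directly.

We first deduce the Theorem and then construct $\Phi$.

\begin{proof}[Proof of the Theorem]
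The statement is local, so after multiplying $u$ by a cut-off function we may take $\Omega=\R^n$. Fix a matrix $A$ of rank at least two, and let $Q,C,\Phi$ be as in the Lemma.

Let $P_t$ denote convolution with the heat kernel $(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and set $F_t:=P_tDu=\nabla P_tu$. Then $\partial_tF_t=\Delta F_t$, and $F$ is bounded together with each of its derivatives when $t$ stays away from $0$. For $0<\tau<t$ we may therefore differentiate under the integral sign, as in the usual semigroup interpolation (cf.\ \cite{BGL}), and \eqref{hessian} gives
\begin{align*}
\frac{d}{d\tau}P_{t-\tau}\big(\Phi(F_\tau)\big)
&=P_{t-\tau}\big((\partial_\tau-\Delta)(\Phi(F_\tau))\big)\\
&=-P_{t-\tau}\Big(\sum_{k}\nabla^2\Phi(F_\tau)[\partial_kF_\tau,\partial_kF_\tau]\Big)\le0.
\end{align*}
Put $\nu:=|QDu|+|D_au|$ and $h_\tau:=\min\{P_\tau|D_su|,1\}$. We have $|QF_\tau|\le P_\tau|QDu|$ and $\min\{|F_\tau|,1\}\le P_\tau|D_au|+h_\tau$. Hence, by the monotonicity just proved and by \eqref{growth},
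\begin{equation}\label{compare}
\Phi(F_t)\le P_{t-\tau}\big(\Phi(F_\tau)\big)\le CP_t\nu+CP_{t-\tau}h_\tau .
\end{equation}

Being singular, $|D_su|$ is concentrated on open sets $U$ of arbitrarily small Lebesgue measure. For any such $U$, Fubini's theorem gives
\[
\int_{\R^n}h_\tau\,dx\le\mathcal L^n(U)+\int_U P_\tau\mathbf 1_{\R^n\setminus U}\,d|D_su|,
\]
and the last integral tends to $0$ as $\tau\to0$, by dominated convergence. Thus $h_\tau\to0$ in $L^1$, and $P_{t-\tau}h_\tau\le(4\pi(t-\tau))^{-n/2}\|h_\tau\|_{L^1}\to0$. From \eqref{compare} we obtain
\[
\Phi(P_tDu)\le CP_t\nu\qquad\text{on }\R^n,\text{ for every }t>0.
\]

Since $\Phi$ and $C$ do not depend on $u$, we can apply this to $\varepsilon u$ with $\varepsilon>0$ and get $\Phi(\varepsilon P_tDu)\le C\varepsilon P_t\nu$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $P_t(A\cdot Du)\le CP_t\nu$. Letting $t\to0$ then gives $A\cdot Du\le C\nu$ as measures. The singular part of this inequality reads
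\[
A\cdot N\le C|QN|\qquad|D_su|\text{-a.e.}
\]
In other words, $N$ almost everywhere avoids the open set $\{M:A\cdot M>C|QM|\}$, which contains $A$. As $A$ varies, countably many of these open sets cover all matrices of rank at least two. Since $N\neq0$ almost everywhere, its rank is one.
\end{proof}

\begin{proof}[Proof of the Lemma]
Suppose that $T\in\mathcal T$ satisfies $QT_k=0$ for all $k$. Then $T_k=\xi_kA$ for some $\xi\in\R^n$, and $\xi_kAe_j=\xi_jAe_k$ for all $j,k$. If some $\xi_k$ were nonzero, all columns of $A$ would be multiples of $Ae_k$, which is excluded. So $T=0$. As $\mathcal T$ has finite dimension, there is $c>0$ such that
\[
\sum_k|QT_k|^2\ge c\sum_k|T_k|^2\qquad\text{for all }T\in\mathcal T.
\]
Let $g(M):=\sqrt{1+|QM|^2}$. By the Cauchy--Schwarz inequality, for $T\in\mathcal T$,
\[
\sum_k\nabla^2g(M)[T_k,T_k]
=\sum_k\frac{(1+|QM|^2)|QT_k|^2-(QM\cdot QT_k)^2}{g(M)^3}
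\ge\frac{c}{g(M)^3}\sum_k|T_k|^2 .
\]
Take any $\psi\in C_c^\infty(\R^{m\times n})$ with $\psi(0)=0$ and $\nabla\psi(0)=A$, and define
\[
\Phi:=\psi+K(g-1),\qquad\text{where }K:=c^{-1}\max\big(g^3|\nabla^2\psi|\big).
\]
Then \eqref{hessian} holds by the choice of $K$. Inequality \eqref{growth} holds because $g(M)-1\le|QM|$, while $\psi$ is bounded, Lipschitz and zero at the origin. Finally, $g(0)=1$ and $\nabla g(0)=0$, so that $\Phi(0)=0$ and $\nabla\Phi(0)=A$.
\end{proof}

\end{document}
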